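\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hmarginratio=1:1]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}

\title{On criterion sets for sums of squares of monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A monomial square form is a sum of squares of distinct non-constant squarefree monomials. Maubach asked whether the universality of such forms can be tested on a fixed finite set of integers. We show that it cannot, and that every test set must contain almost all positive integers. More precisely, for all but $O_{\varepsilon}(X^{2/3+\varepsilon})$ positive integers $n\leq X$, we construct a monomial square form that represents every positive integer other than $n$. For a positive proportion of the integers $n$, the form can be taken to be homogeneous.
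\end{abstract}

\maketitle

\section{Introduction}

To decide whether a positive-definite quadratic form with integer matrix represents all positive integers, one only needs to test the nine integers $1,2,3,5,6,7,10,14,15$. This is the theorem of Conway and Schneeberger \cite{conway,bhargava}. None of the nine can be dropped, because each is the only positive integer missed by some form. Bhargava and Hanke \cite{bhargavahanke} found the corresponding list for integer-valued forms, which has $29$ entries and ends with $290$.

We study the same question for a class of polynomials of higher degree introduced by Maubach \cite{maubach}. A \textit{monomial square form} is a polynomial
$$
F(x_1,\ldots,x_r)=M_1^2+\cdots+M_h^2,
$$
where $M_1,\ldots,M_h$ are pairwise distinct and each $M_j$ is a product of one or more distinct variables. In particular, all coefficients of $F$ are equal to $1$. An integer is \textit{represented} by $F$ if it lies in $F(\ZZ^r)$. We write $E(F)$ for the set of positive integers that are not represented, and call $F$ \textit{universal} if $E(F)=\emptyset$. A set $S$ of positive integers is a \textit{criterion set} if every monomial square form that represents all elements of $S$ is universal. Borrowing a term from \cite{kkr}, we call $n$ \textit{critical} if $E(F)=\{n\}$ for some monomial square form $F$. A critical integer belongs to every criterion set.

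Beyond quadratic forms, finite criterion sets exist for some classes of polynomials and not for others. Bosma and Kane \cite{bosmakane} proved that $\{1,2,4,5,8\}$ is a criterion set for weighted sums of triangular numbers, and that no finite set suffices for general non-negative quadratic polynomials. Kala and Prakash \cite{kalaprakash} showed that there is no finite criterion set for positive-definite forms of a fixed even degree greater than $2$. In both negative results the coefficients may be arbitrarily large, a freedom that monomial square forms do not have.

For forms with four monomials, Maubach \cite{maubach} showed that it is enough to test $14$, $15$, $29$ and $9591$, subject to a conjecture on $x^2+4y^2+5z^2$. For five monomials in five variables, he gave a conditional list of twelve integers, the largest being $648798$. He then asked in \cite[Problem 9]{maubach} whether a finite criterion set exists when the number of monomials is unrestricted, and he expected a negative answer. Our first theorem solves this problem in a strong form.

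\begin{theorem}
\label{thm::main}
For any real number $\varepsilon>0$, we have
$$
\#\{1\leq n\leq X\mid n\text{ is not critical}\}\ll_{\varepsilon}X^{\frac{2}{3}+\varepsilon},
$$
where the implied constant is effective. In particular, every criterion set for monomial square forms has density one, so none is finite.
\end{theorem}

\begin{remark}
Every monomial square form represents every square. To see this, choose a monomial of least degree, set the variables outside it equal to $0$, and set all but one of its variables equal to $1$. Hence the exponent $\frac{2}{3}$ cannot be replaced by a number smaller than $\frac{1}{2}$. We do not determine the true exponent.
\end{remark}

The forms used to prove Theorem \ref{thm::main} are not homogeneous. Requiring all monomials to have the same degree does not restore finiteness.

\begin{theorem}
\label{thm::homogeneous}
The set of positive integers $n$ such that $E(F)=\{n\}$ for some homogeneous monomial square form $F$ has lower density at least $\frac{1}{24}$. In particular, there is no finite criterion set for homogeneous monomial square forms.
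\end{theorem}

\begin{remark}
In both theorems the degree of $F$ grows with $n$. We make no claim about forms of bounded degree.
\end{remark}

To miss exactly $n$, we use one block of $m$ monomials for each $m<n$. When $m$ is large, every value of the block that is at most $n$ equals a square times a number close to $m$, and only one square can lead to $n$. We offer three shapes for the block, one of which always avoids this possibility. The small blocks take few values altogether, and they account for the bound in Theorem \ref{thm::main}.

In Section \ref{sec::systems}, we describe monomial square forms and their values in terms of set systems. In Section \ref{sec::construction}, we construct a set system for each target $n$ and treat the large blocks. Section \ref{sec::counting} bounds the number of values coming from the remaining parts of the system. The two theorems are proved in Section \ref{sec::main}.

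\section{Elementary Properties of Set Systems}\label{sec::systems}

Let $\Omega$ be a non-empty finite set and let $\cZ=(Z_i)_{i\in I}$ be a finite family of subsets of $\Omega$, with repetitions allowed. We attach a variable $x_i$ to each member $Z_i$ and put
$$
M_{\omega}\coloneqq\prod_{\substack{i\in I\\ \omega\notin Z_i}}x_i,\qquad F_{\cZ}\coloneqq\sum_{\omega\in\Omega}M_{\omega}^2.
$$
Thus $Z_i$ indexes the monomials that survive when $x_i=0$. It is the complement of what is called the fingerprint of $x_i$ in \cite{maubach}. We say that $\cZ$ is \textit{admissible} if the intersection of all its members is empty and, for any two points of $\Omega$, some member contains exactly one of them. These conditions say that the monomials $M_{\omega}$ are non-constant and pairwise distinct, so that $F_{\cZ}$ is a monomial square form.

A \textit{flat} is a non-empty intersection of members of $\cZ$, where the intersection of no members is $\Omega$. A \textit{trace} of a flat $B$ is a set of the form $B\cap Z_i$ with $B\not\subseteq Z_i$. A trace may be empty. Taking one variable $y_T$ for each trace $T$ of $B$, we define
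$$
F_B(\mathbf{y})\coloneqq\sum_{\omega\in B}\prod_{T\not\ni\omega}y_T^2.
$$
A \textit{value of $B$} is a number $F_B(\mathbf{y})$ for which all $y_T$ are positive integers. Every value of $B$ is at least $|B|$.

\begin{lemma}
\label{thm::flats}
The polynomial $F_{\cZ}$ represents $|B|$ for every flat $B$. Every positive integer $n$ represented by $F_{\cZ}$ is a value of a flat with at most $n$ elements.
\end{lemma}
\begin{proof}
We have $M_{\omega}(\mathbf{x})\neq0$ if and only if $\omega$ lies in every $Z_i$ with $x_i=0$. For the first statement, take $x_i=0$ if $B\subseteq Z_i$ and $x_i=1$ otherwise.

For the second, suppose that $F_{\cZ}(\mathbf{x})=n>0$, and let $B$ be the intersection of the members $Z_i$ with $x_i=0$. Then $B$ is a flat and $n=\sum_{\omega\in B}M_{\omega}(\mathbf{x})^2$. A variable $x_i$ with $B\subseteq Z_i$ does not occur in this sum, and all other variables are non-zero. For each trace $T$, let $y_T$ be the product of the numbers $|x_i|$ with $B\cap Z_i=T$. Then $n=F_B(\mathbf{y})\geq|B|$.
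\end{proof}

The next lemma locates the values of a flat whose traces are small.

\begin{lemma}
\label{thm::defect}
Let $n=F_B(\mathbf{y})$ be a value of a flat $B$, and put $U\coloneqq\prod_Ty_T$ and $\Theta\coloneqq|B|-n/U^2$. Then
$$
0\leq\Theta\leq\bigg|\bigcup_{y_T>1}T\bigg|.
$$
Moreover, we have $\Theta\geq\frac{3}{4}|T|$ for every trace $T$ with $y_T>1$.
\end{lemma}
\begin{proof}
Dividing each term of $F_B(\mathbf{y})$ by $U^2$, we obtain
$$
\Theta=\sum_{\omega\in B}\bigg(1-\prod_{T\ni\omega}y_T^{-2}\bigg).
$$
The summand lies in $[\frac{3}{4},1]$ if $\omega$ belongs to a trace $T$ with $y_T>1$, and it vanishes otherwise.
\end{proof}

\section{Representations by Blocks}\label{sec::construction}

Throughout this section and the next, $X\geq100$ is a real number. We set $L\coloneqq\log_2X$, let $K=2^k$ be the power of $2$ with $4L<K\leq8L$, and put
$$
M\coloneqq6(K^2X)^{\frac{1}{3}}.
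$$
Since $K\leq X$, we have $M\geq6K$. In this section we also fix an integer $n$ with $M<n\leq X$.

\subsection{The Construction}

\begin{lemma}
\label{thm::unique}
For any integer $m>M$, there is at most one positive integer $U$ such that
\begin{equation}
\label{eqn::window}
0\leq m-\frac{n}{U^2}\leq2K.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $U<U'$ both satisfy \eqref{eqn::window}. Then $n/U^2\geq m-2K\geq m/2$, and therefore
$$
2K\geq\frac{n}{U^2}-\frac{n}{(U+1)^2}\geq\frac{n}{2U^3}=\frac{(n/U^2)^{\frac{3}{2}}}{2\sqrt{n}}\geq\frac{(M/2)^{\frac{3}{2}}}{2\sqrt{X}}=\frac{\sqrt{27}}{2}K.
$$
This is impossible.
\end{proof}

For $m>M$, we define $\theta_m\coloneqq m-n/U^2$ if there is a positive integer $U$ satisfying \eqref{eqn::window}, and $\theta_m\coloneqq\infty$ otherwise.

Let $A\coloneqq\{0,1\}^k$, and let $H_j\coloneqq\{a\in A\mid a_j=0\}$ for $1\leq j\leq k$, so that $|A|=K$ and $|H_j|=K/2$. Taking two further points $\alpha$ and $\beta$, we define the three \textit{roots}
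$$
R_1\coloneqq\{\alpha\},\qquad R_2\coloneqq A,\qquad R_3\coloneqq A\cup\{\alpha,\beta\}.
$$
Put $J\coloneqq\{2,\ldots,n-1\}\cup\{n+1\}$. To each $m\in J$ we assign the root
\begin{equation}
\label{eqn::root}
R(m)\coloneqq
\begin{dcases}
R_3,&\text{if }M<m<n\text{ and }\theta_m=0,\\
R_2,&\text{if }M<m<n\text{ and }0<\theta_m\leq L+1,\\
R_1,&\text{otherwise}.
\end{dcases}
\end{equation}
In every case $|R(m)|<m$.

\begin{definition}
\label{def::system}
For each $m\in J$, let $P_m$ be a set of $m-|R(m)|$ new points, one of which is distinguished and denoted by $\delta_m$. The \textit{block} $B_m\coloneqq R(m)\cup P_m$ has $m$ elements. Let $\Gamma=\{\gamma_1,\gamma_2,\gamma_3,\gamma_4\}$ be a set of four new points, and let $\Omega$ be the disjoint union of $R_3$, $\Gamma$ and all the sets $P_m$. The family $\cZ_n$ consists of the following subsets of $\Omega$:
\begin{enumerate}[leftmargin=*]
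\item the sets $H_1,\ldots,H_k$ and the three roots;
\item the sets $R(m)\cup\{\omega\}$, for $m\in J$ and $\omega\in P_m\setminus\{\delta_m\}$;
\item the blocks $B_m$, for $m\in J$;
\item the set $C\coloneqq B_{n+1}\cup\Gamma$ and the four sets $C\setminus\{\gamma_i\}$.
\end{enumerate}
We write $F_n\coloneqq F_{\cZ_n}$.
\end{definition}

Two properties can be read off from this list, and we use them repeatedly:
\begin{enumerate}[(A)]
\item Every member of $\cZ_n$ meets $R_3$ in a root or in one of the sets $H_j$.
\item If a member of $\cZ_n$ meets $P_m$, then it either contains $B_m$ or equals $R(m)\cup\{\omega\}$ for some $\omega\in P_m\setminus\{\delta_m\}$.
\end{enumerate}

\begin{proposition}
\label{thm::represents}
The polynomial $F_n$ is a monomial square form, and it represents every positive integer different from $n$.
\end{proposition}
\begin{proof}
We have $R_1\cap R_2=\emptyset$. The members of type (1) separate the points of $R_3$ from one another and from the rest of $\Omega$. The block $B_m$ separates $P_m$ from $\Gamma$ and from the other sets $P_{m'}$. The members of type (2) separate the points within each $P_m$, and those of type (4) separate the points of $\Gamma$. Hence $\cZ_n$ is admissible.

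By Lemma \ref{thm::flats}, the form $F_n$ represents $|R_1|=1$ and $|B_m|=m$ for every $m\in J$. Now give the value $0$ to the variable of $C$, the value $t_i$ to the variable of $C\setminus\{\gamma_i\}$, and the value $1$ to all other variables. Then $F_n$ becomes
$$
n+1+t_1^2+t_2^2+t_3^2+t_4^2.
$$
By Lagrange's four-square theorem, this takes every integer value greater than $n$.
\end{proof}

\subsection{The Values of the Flats}

It remains to decide whether $F_n$ represents $n$. The roots in \eqref{eqn::root} were chosen so that the following holds.

\begin{proposition}
\label{thm::largeblocks}
If $M<m<n$, then $n$ is not a value of $B_m$.
\end{proposition}
\begin{proof}
Suppose that $n=F_{B_m}(\mathbf{y})$, and define $U$ and $\Theta$ as in Lemma \ref{thm::defect}. By (B), every trace of $B_m$ either is contained in $R(m)$ or has the form $R(m)\cup\{\omega\}$ with $\omega\neq\delta_m$. In particular $\delta_m$ lies in no trace, so its term in $F_{B_m}(\mathbf{y})$ is $U^2$. Hence $U^2\leq X$, and at most $L$ of the numbers $y_T$ exceed $1$. Lemma \ref{thm::defect} now gives
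\begin{equation}
\label{eqn::thetabound}
0\leq\Theta\leq|R(m)|+L\leq2K.
\end{equation}
Thus $U$ satisfies \eqref{eqn::window}, and $\Theta=\theta_m$. We derive a contradiction for each of the three roots.

If $R(m)=R_1$, then $\Theta\leq L+1$ by \eqref{eqn::thetabound}, whereas $\theta_m>L+1$ by \eqref{eqn::root}.

If $R(m)=R_2$, then by (A) every non-empty trace of $B_m$ has at least $K/2$ elements. By Lemma \ref{thm::defect}, either $\Theta=0$ or
$$
\Theta\geq\frac{3K}{8}>\frac{3L}{2}\geq L+1.
$$
Both are incompatible with $0<\theta_m\leq L+1$.

If $R(m)=R_3$, then by (A) every trace of $B_m$ is non-empty. Since $n\neq m$, some $y_T$ exceeds $1$. Lemma \ref{thm::defect} gives $\Theta>0$, whereas $\theta_m=0$.
\end{proof}

The values of the other flats with at most $n$ elements lie in a set that does not depend on $n$. For $\mathbf{z}=(z_1,\ldots,z_k)$, we write
$$
\Pi(\mathbf{z})\coloneqq\prod_{j=1}^{k}(1+z_j^2),\qquad N(\mathbf{z})\coloneqq\prod_{j=1}^{k}z_j.
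$$
Let $\cE(X)$ be the set of positive integers up to $X$ that have one of the forms
\begin{align}
&s^2\Pi(\mathbf{z}),\label{eqn::e1}\\
&s^2\big(\Pi(\mathbf{z})+w^2N(\mathbf{z})^2\big),\label{eqn::e2}\\
&u^2\Pi(\mathbf{z})+v^2N(\mathbf{z})^2(1+u^2+u^2w^2),\label{eqn::e3}\\
&s^2+(swy_1\cdots y_{m-2})^2\bigg(1+\sum_{i=1}^{m-2}y_i^{-2}\bigg),\qquad2\leq m\leq M.\label{eqn::e4}
\end{align}
Here all variables are positive integers, except that we allow $z_j=0$ in \eqref{eqn::e1} and $w=0$ in \eqref{eqn::e3}.

\begin{proposition}
\label{thm::misses}
If $n\notin\cE(X)$, then $F_n$ does not represent $n$.
\end{proposition}
\begin{proof}
By Lemma \ref{thm::flats}, it suffices to show that $n$ is not a value of any flat $B$ with $|B|\leq n$. Both $\Omega$ and the members of type (4) contain $B_{n+1}$, so $B$ lies in a member of type (1), (2) or (3). There are two possibilities.
\begin{itemize}[leftmargin=*]
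\item If $B$ meets no $P_m$, then $B\subseteq R_3$. By (A), it is a root or an intersection of some of the sets $H_j$.
\item If $B$ meets $P_m$, then $B\subseteq B_m$. By (B), either $B=R(m)\cup\{\omega\}$ with $\omega\in P_m$, or $B=B_m$ with $m<n$.
\end{itemize}
The blocks with $m>M$ are covered by Proposition \ref{thm::largeblocks}. For the other flats, we read off the traces from (A) and (B).

If $B\subseteq A$, then $B$ is a face of the cube $A$ through the origin. Its traces are $\emptyset$ and the sets $B\cap H_j$, where $j$ runs over the coordinates that are not constant on $B$. Call the corresponding variables $s$ and $z_j$, and put $z_j=0$ for the other coordinates. Then $F_B$ is \eqref{eqn::e1}.

If $B=R_1$ or $B=R_1\cup\{\omega\}$, then the traces are among $\emptyset$ and $R_1$. The values are $s^2$ or $s^2(1+w^2)$, which again have the form \eqref{eqn::e1}.

If $B=R_2\cup\{\omega\}$, then the traces are $\emptyset$, $R_2$ and the sets $H_j$. Calling their variables $s$, $w$ and $z_j$, we obtain \eqref{eqn::e2}.

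If $B=R_3\cup\{\omega\}$, then the traces are $R_1$, $R_2$, $R_3$ and the sets $H_j$. Call their variables $u$, $v$, $w$ and $z_j$. The points of $A$ contribute $u^2\Pi(\mathbf{z})$, while $\alpha$, $\beta$ and $\omega$ contribute the squares of $vN(\mathbf{z})$, $uvN(\mathbf{z})$ and $uvwN(\mathbf{z})$. This gives \eqref{eqn::e3}. For $B=R_3$, we obtain the same expression with $w=0$.

Finally, if $B=B_m$ with $m\leq M$, then $R(m)=R_1$. The traces are $\emptyset$, $R_1$ and the $m-2$ sets $\{\alpha,\omega\}$ with $\omega\in P_m\setminus\{\delta_m\}$. Calling their variables $s$, $w$ and $y_1,\ldots,y_{m-2}$, we obtain \eqref{eqn::e4}.

In each of these cases, every value of $B$ up to $X$ lies in $\cE(X)$, and so differs from $n$.
\end{proof}

\section{Upper Bounds on the Excluded Set}\label{sec::counting}

The expressions \eqref{eqn::e1}--\eqref{eqn::e4} involve many variables, but they are symmetric in all except at most three of them. We therefore count multisets rather than tuples. From now on, $\cY$ denotes a finite, possibly empty, multiset of integers greater than $1$, and $\|\cY\|$ denotes the product of its elements. The following estimate is a standard application of Rankin's trick.

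\begin{lemma}
\label{thm::rankin}
For any real numbers $\varepsilon>0$ and $Y>0$, the number of quadruples $(a,b,c,\cY)$, with $a,b,c$ positive integers and $abc\|\cY\|\leq Y$, is $O_{\varepsilon}(Y^{1+\varepsilon})$.
\end{lemma}
\begin{proof}
With $\sigma\coloneqq1+\varepsilon$, this number is at most
$$
\sum_{a,b,c,\cY}\left(\frac{Y}{abc\|\cY\|}\right)^{\sigma}=Y^{\sigma}\zeta(\sigma)^3\prod_{d\geq2}(1-d^{-\sigma})^{-1},
$$
and the product converges.
\end{proof}

\begin{proposition}
\label{thm::count}
For any real number $\varepsilon>0$, we have $|\cE(X)|\ll_{\varepsilon}X^{\frac{2}{3}+\varepsilon}$.
\end{proposition}
\begin{proof}
For \eqref{eqn::e1}, \eqref{eqn::e2} and \eqref{eqn::e3}, let $\cY$ be the multiset of those $z_j$ that exceed $1$. The value is determined by $\cY$, the number of indices $j$ with $z_j=1$, and the variables other than $\mathbf{z}$. If the value is at most $X$, then in the three cases we have
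$$
s\|\cY\|\leq\sqrt{X},\qquad sw\|\cY\|\leq\sqrt{X},\qquad uv\max(1,w)\|\cY\|\leq\sqrt{X},
$$
respectively. Since $k\ll_{\varepsilon}X^{\varepsilon/2}$, Lemma \ref{thm::rankin} shows that these expressions contribute $O_{\varepsilon}(X^{1/2+\varepsilon})$ integers.

For \eqref{eqn::e4}, fix $m$, let $\cY$ be the multiset of those $y_i$ that exceed $1$, and put $U\coloneqq sw\|\cY\|$. The value is determined by $s$, $w$ and $\cY$. If it is at most $X$, then $U^2\leq X$, so $\cY$ has at most $L$ elements. Each index $i$ with $y_i=1$ contributes a further $U^2$, and hence
$$
U^2\max(1,m-1-L)\leq X.
$$
By Lemma \ref{thm::rankin}, the number of integers that arise for some $m\leq M$ is
$$
\ll_{\varepsilon}X^{\frac{1+\varepsilon}{2}}\sum_{2\leq m\leq M}\max(1,m-1-L)^{-\frac{1}{2}}\ll X^{\frac{1+\varepsilon}{2}}\big(L+\sqrt{M}\big).
$$
The proposition follows because $M\ll X^{1/3}(\log X)^{2/3}$.
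\end{proof}

\section{Proof of the Main Results}\label{sec::main}

\begin{proof}[Proof of Theorem \ref{thm::main}]
We may assume that $X\geq100$. If $M<n\leq X$ and $n\notin\cE(X)$, then Propositions \ref{thm::represents} and \ref{thm::misses} show that $F_n$ is a monomial square form with $E(F_n)=\{n\}$. Hence at most $M+|\cE(X)|$ positive integers up to $X$ fail to be critical, and Proposition \ref{thm::count} gives the stated bound. Every criterion set contains all critical integers, so it has density one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::homogeneous}]
Let $n\equiv11\pmod{12}$ be a squarefree positive integer. Take pairwise disjoint sets $P_m$ with $|P_m|=m$ for $m\in\{1,\ldots,n-1\}\cup\{n+1\}$, together with a set $\Gamma$ of four new points, and let $\Omega$ be their union. Let $\cZ$ consist of the sets $P_m$, the set $C\coloneqq P_{n+1}\cup\Gamma$, the four sets $C\setminus\{\gamma\}$ with $\gamma\in\Gamma$, and all singletons. We repeat the singletons so that every point of $\Omega$ lies in the same number of members. Then $\cZ$ is admissible and $F\coloneqq F_{\cZ}$ is homogeneous. The argument in the proof of Proposition \ref{thm::represents} shows that $F$ represents every positive integer different from $n$.

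Suppose that $F$ also represents $n$. The flats with at most $n$ elements are the singletons and the sets $P_m$ with $m<n$, and their traces have at most one element. By Lemma \ref{thm::flats}, there are positive integers $m<n$ and $s,y_1,\ldots,y_m$ such that
\begin{equation}
\label{eqn::homogeneous}
n=s^2\sum_{i=1}^{m}\prod_{j\neq i}y_j^2.
\end{equation}
We have $s=1$ because $n$ is squarefree, and $m\geq3$ because $n\equiv3\pmod{4}$. Let $\cY$ be the multiset of those $y_i$ that exceed $1$, and put $U\coloneqq\|\cY\|$. Since $n\neq m$, the multiset $\cY$ is non-empty. If a prime $q$ divides $y_i$, then all terms of \eqref{eqn::homogeneous} except possibly the $i$-th are divisible by $q^2$, so $n$ is a square modulo $q^2$. This rules out $q=2$ and $q=3$. Hence $\gcd(U,6)=1$, and every element of $\cY$ is at least $5$.

We now count the integers $n\leq X$ that arise in this way. If no $y_i$ equals $1$, then $\cY$ determines $n$, and the inequality of arithmetic and geometric means gives $n\geq U^{2-2/m}\geq U^{4/3}$. By Lemma \ref{thm::rankin}, there are $O_{\varepsilon}(X^{3/4+\varepsilon})$ such integers.

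If some $y_i$ equals $1$, then $U^2\leq X$ and
$$
n\equiv\sum_{y\in\cY}\frac{U^2}{y^2}\pmod{U^2}.
$$
Thus $\cY$ determines $n$ modulo $12U^2$ and accounts for at most $X/(12U^2)+1$ integers. Summing over $\cY$, we obtain at most
$$
\frac{X}{12}\bigg(\prod_{d\geq5}(1-d^{-2})^{-1}-1\bigg)+O_{\varepsilon}\big(X^{\frac{1}{2}+\varepsilon}\big)=\frac{X}{48}+O_{\varepsilon}\big(X^{\frac{1}{2}+\varepsilon}\big)
$$
integers.

Finally, the number of positive integers $n\leq X$ with $n\equiv11\pmod{12}$ that are not squarefree is at most
$$
\frac{X}{12}\sum_{d\geq5}d^{-2}+\sqrt{X}\leq\frac{X}{48}+\sqrt{X}.
$$
After removing all of these from the progression, at least $X/24-O_{\varepsilon}(X^{3/4+\varepsilon})$ integers $n\leq X$ remain. For each of them we have $E(F)=\{n\}$.
\end{proof}

\end{document}
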